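\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\hat}{\widehat}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf The minimal time of null controllability for one-dimensional diffusions with singular boundaries}
\end{center}
\begin{center}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We determine the minimal time of null controllability for the heat equation of a one-dimensional diffusion with an arbitrary speed measure, the control acting at a boundary or on a measurable set in the interior. This gives explicit necessary and sufficient conditions for degenerate parabolic equations, and shows that the minimal time can be any number in $[0,\infty]$. The proof estimates a Fredholm determinant whose reciprocal sums to all orders the iterated integrals that Yamato used to construct eigenfunctions with modified Neumann boundary condition.
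\end{abstract}

\section{Introduction}

Let $m$ be a non-zero Radon measure on $(0,\infty)$, which we call a {\it string}, and consider the controlled heat equation
\begin{align}
\partial_t u=\frac{d}{dm}\frac{d^+}{dx}u,\qquad u(t,0)=h(t),\qquad u(0,\cdot)=u_0\in L^2(m), \label{heat}
\end{align}
where $d^+/dx$ is the right derivative. The equation is {\it null controllable at time} $T>0$ if, for every $u_0$, some bounded Borel function $h$ gives $u(T,\cdot)=0$ $m$-a.e.

As we recall in Section \ref{sec:ex}, a change of variables reduces to this operator every equation
\begin{align}
\varrho(y)\partial_tu=\partial_y(a(y)\partial_yu)-V(y)u \label{SL}
\end{align}
with $a,\varrho>0$, $V\ge0$ and $1/a,\varrho,V$ locally integrable. Atomic strings give finite difference schemes on arbitrary meshes.

The model equation $\partial_tu=\partial_y(y^\alpha\partial_yu)$ on $(0,1)$, controlled away from $y=0$, is null controllable at every time if $\alpha<2$ and at no time if $\alpha\ge2$ \cite{CMV}. The positive half of this result has been extended to ever larger classes of coefficients \cite{ACF,MRR,BLR}. To our knowledge, the problem of deciding exactly which coefficients give a null controllable equation has remained open.

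The aim of this paper is to solve that problem. The dichotomy of the model equation does not persist: there is a minimal time, for which we give a formula, and it may be positive and finite. We also bound the cost of the control from both sides, with constants that do not depend on the string.

Our tool for the last assertion of Theorem \ref{cost} comes from Yamato \cite{Y}, who studied inverse local times of jumping-in diffusions. He treated strongly singular exit boundaries by splitting off finitely many iterated integrals from an eigenfunction. The minimal time turns out to be determined by the growth rate of the same iterated integrals.

\subsection{Main results}

Let $X$ be the (generalized) diffusion in natural scale with speed measure $m$, killed at $0$. We write $\bP_x$ for its law, $P_t$ for its semigroup on $L^2(m)$, and $H_r$ for the hitting time of $r$. A boundary value can be imposed at $0$ when this point is regular or exit in Feller's classification, that is, when $\int_{0+}x\,dm<\infty$. The solution of \eqref{heat} is then
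\begin{align}
u(t,x)=P_tu_0(x)+\bE_x[h(t-H_0);\,H_0\le t]. \label{sol}
\end{align}
The other boundary $\infty$ is called {\it natural} if $\int^\infty x\,dm=\infty$.

Strings on a finite interval $(0,\ell)$ are included. A Neumann condition at $\ell$ means that $m$ is extended by zero. Absorption at $\ell$ is reduced to \eqref{heat} by the substitution
\begin{align}
\tilde x=\frac{x}{1-x/\ell},\qquad d\tilde m=(1-x/\ell)^2dm,\qquad \tilde u=\frac{u}{1-x/\ell}, \label{moeb}
\end{align}
which is unitary and does not change the boundary value at $0$.

For an interval $I$, let $K_I$ be the integral operator on $L^2(I,m)$ with kernel $x\wedge y$. Define
\begin{align}
\tau_\infty(m):=
\begin{cases}
\displaystyle\frac12\limsup_{r\to\infty}\|K_{[r,\infty)}\|\log r & \text{if } \int^\infty x\,dm<\infty,\\[2mm]
\infty & \text{otherwise}.
\end{cases} \label{tauinf}
\end{align}

\begin{Thm}\label{main}
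Suppose $\int_{0+}x\,dm<\infty$. Then \eqref{heat} is null controllable at every time $T>\tau_\infty(m)$, by continuous controls, and at no time $T<\tau_\infty(m)$.
\end{Thm}

We make no assertion about the single time $T=\tau_\infty(m)$. Unbounded controls do not shorten the minimal time (Remark \ref{L1}).

\begin{Rem}\label{explicit}
The inequality of Kac and Krein \cite{KK} states that $\|K_{[r,\infty)}\|$ lies between $\sup_{x\ge r}x\,m[x,\infty)$ and four times this supremum. Hence, if $\infty$ is not natural,
\begin{align}
\tfrac12B\le\tau_\infty(m)\le2B,\qquad B:=\limsup_{x\to\infty}\,x\,m[x,\infty)\log x. \label{B}
\end{align}
Therefore \eqref{heat} is null controllable
\begin{enumerate}
\item at some time if and only if $\int^\infty x\,dm<\infty$ and $B<\infty$;
\item at every time if and only if $\int^\infty x\,dm<\infty$ and $B=0$.
\end{enumerate}
A quantity of the same form as $B$ occurs in the criterion of Bobkov and G\"otze \cite{BG} for logarithmic Sobolev inequalities.
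\end{Rem}

Next we estimate the {\it cost}
\[
\mathcal C(T):=\sup_{\|u_0\|\le1}\inf\{\sup|h| \mid u(T,\cdot)=0\}.
\]
Suppose that neither boundary is natural:
\begin{align}
\int_0^\infty x\,dm(x)<\infty. \label{trace}
\end{align}
Then $-\frac{d}{dm}\frac{d^+}{dx}$ has eigenvalues $0<\lambda_1<\lambda_2<\cdots$ and an orthonormal basis of eigenfunctions $e_n$. We shall see in Section \ref{sec:eig} that the limits $\kappa_n:=e_n(\infty)$ exist. Put
\begin{align}
\Theta(t):=\Big(\sum_n\kappa_n^2\mathrm{e}^{-2\lambda_nt}\Big)^{1/2}\in(0,\infty],\qquad F(t):=\lim_{x\to\infty}\bP_x[H_0\le t]>0 .
\end{align}
Thus $\Theta(t)$ is the norm of the functional $u_0\mapsto P_tu_0(\infty)$, and $F(t)$ is the probability of crossing the whole string within time $t$.

Let $\check m$ be the image of $x^2dm(x)$ under $x\mapsto1/x$; this inversion exchanges the two boundaries. Let $d(\cdot)$ be Yamato's index of singularity, recalled in \eqref{index} below.

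\begin{Thm}\label{cost}
Assume \eqref{trace}. Then for all $0<\delta<T$,
\begin{align}
\frac{\Theta(T)}{F(T)}\le\mathcal C(T)\le\frac{6\,\Theta(T-\delta)}{F(\delta/16)^2}. \label{twosided}
\end{align}
If moreover $d:=d(\check m)<\infty$, then $\tau_\infty(m)=0$ and $\Theta(t)=O(t^{-d-1})$ as $t\to0$.
\end{Thm}

For finite strings, the length and the total mass alone bound the cost.

\begin{Thm}\label{uniform}
Let $m$ be a measure of total mass $M\in(0,\infty)$ on a finite interval $(0,\ell)$, with the Dirichlet or the Neumann condition at $\ell$. Then
\begin{align}
\mathcal C(T)\le\frac{4\ell\sqrt M}{T}\exp\Big(\frac{64\,\ell M}{T}\Big)\qquad(T>0).
\end{align}
\end{Thm}

\subsection{Controls acting in the interior}

Now let $m$ be any string, and let $\omega$ be a relatively compact Borel subset of $(0,\infty)$. We consider
\begin{align}
u(t)=P_tu_0+\int_0^tP_{t-s}(1_\omega f(s))\,ds,\qquad f\in L^2((0,T)\times\omega,\,dt\,dm), \label{int}
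\end{align}
and define null controllability as before. An eigenfunction may vanish at an atom of $m$, so the condition $m(\omega)>0$ cannot suffice for all strings.

\begin{Def}\label{adm}
We call $\omega$ {\it admissible} if one of the following holds:
\begin{enumerate}
\item $\omega$ contains an open interval which contains at least two points of $\supp m$.
\item $\omega$ contains a Borel set $E$ with $m(E)>0$ such that, for some $C,\beta>0$, we have $m(E\cap J)\le C|J|^\beta$ for all intervals $J$.
\end{enumerate}
\end{Def}

If $m$ is absolutely continuous, every $\omega$ with $m(\omega)>0$ is admissible: take for $E$ a part of $\omega$ on which the density is bounded.

Put $\tau_0(m):=\tau_\infty(\check m)$. This is infinite if $\int_{0+}x\,dm=\infty$, and otherwise
\begin{align}
\tau_0(m)=\frac12\limsup_{r\to0}\|K_{(0,r]}\|\log\frac1r. \label{tau0}
\end{align}

\begin{Thm}\label{interior}
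Let $\omega$ be admissible and put $\tau:=\tau_0(m)\vee\tau_\infty(m)$. Then \eqref{int} is null controllable at every time $T>\tau$, by bounded controls, and at no time $T<\tau$.
\end{Thm}

In particular, the minimal time does not depend on $\omega$.

\subsection{Iterated integrals with a moving anchor}

We control each eigenfunction separately. The price of doing so is its boundary value at the uncontrolled end. By inversion we may take that end to be $0$, where the relevant value is $b_n:=e_n^+(0)=\lambda_n\int e_n\,dm$. If $m$ is finite, Schwarz's inequality bounds $b_n$. At an exit boundary $m$ is infinite, and this argument fails.

For the same reason, no eigenfunction satisfies the usual Neumann condition at an exit boundary. Yamato \cite{Y} overcame this with the functions
\begin{align}
G^0_r:=1,\qquad G^k_r(x):=\int_0^xdy\int_{(y,r]}G^{k-1}_r\,dm\qquad(0\le x\le r), \label{Gk}
\end{align}
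for the {\it anchor} $r=1$ (in his notation they carry the sign $(-1)^k$), and with the index
\begin{align}
d(m):=\inf\Big\{d\ge0\;\Big|\;\int_{(0,1]}G^d_1\,dm<\infty\Big\}. \label{index}
\end{align}
Once the terms up to order $d(m)$ have been split off, the rest of his eigenfunction is regular. In our problem the same splitting gives
\begin{align}
b_n=e_n^+(r)\sum_{k=0}^d\lambda_n^kG^k_r(r)+\lambda_n^{d+1}\int_{(0,r]}e_nG_r^d\,dm. \label{key}
\end{align}
With $r=1$ and $d=d(m)<\infty$, this bounds $b_n$ by a power of $\lambda_n$, and the minimal time is zero.

Positive minimal times therefore occur only for strings of infinite index. To reach them, we estimate a Fredholm determinant, whose reciprocal expands into the series in \eqref{key} with $d=\infty$, and move the anchor towards the boundary as $\lambda_n$ grows. The series in \eqref{key} has radius of convergence $1/\|K_{(0,r]}\|$. Slightly inside this radius its sum is $\mathrm{e}^{o(\lambda_n)}$, while $|e_n^+(r)|\le\sqrt{\lambda_n/r}$. This explains formula \eqref{tau0}. The maximum principle shows that the resulting time cannot be improved.

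\subsection{Previous studies}

\subsubsection*{Previous studies on sufficient conditions}

Fattorini and Russell \cite{FR} treated smooth uniformly parabolic equations by the moment method. Alessandrini and Escauriaza \cite{AE} allowed measurable coefficients bounded above and below, and Apraiz and Escauriaza \cite{ApE} allowed measurable control sets. Carleman estimates cover degenerate coefficients with $ya'\le\alpha a$, $\alpha<2$ \cite{CMV,ACF}. Gueye \cite{Gu} placed the control at the degenerate point for $a=y^\alpha$, $\alpha<1$. Finitely many point masses are treated in \cite{AB}.

The most general results known to us are the following two, which we state without lower order terms.

\begin{Thm}[Martin, Rosier and Rouchon \cite{MRR}]\label{thmMRR}
Suppose $1/a,\varrho\in L^1(0,1)$ and $a^{1-1/p}\varrho\in L^p(0,1)$ for some $p>1$. Then $\varrho\,\partial_tu=\partial_y(a\partial_yu)$ is null controllable from $y=1$ at every time.
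\end{Thm}

\begin{Thm}[Benoit, Loyer and Rosier \cite{BLR}]\label{thmBLR}
Suppose $y/a(y)\in L^p(0,1)$ for some $p>1$. Then, under some further technical conditions, the strongly degenerate equation $\partial_tu=\partial_y(a\partial_yu)$ is null controllable from $y=1$ at every time.
\end{Thm}

Both theorems leave the endpoint $p=1$ undecided. We shall see in Section \ref{sec:ex} that Theorem \ref{thmMRR} remains true for $p=1$. In the setting of Theorem \ref{thmBLR}, the condition $y/a\in L^1$ is necessary but not sufficient.

For finite difference schemes, L\'opez and Zuazua \cite{LZ} bounded the cost uniformly on equally spaced meshes. The results of \cite{BHL,ABM} for non-uniform meshes restrict the mesh and leave a small remainder at the final time. For boundary controls of the scalar equation, Theorem \ref{uniform} removes both limitations.

Our construction of controls is a Laplace transform version of the flatness method of \cite{MRR}. The infinite convolution of uniform laws that we use as a multiplier is a classical device, see \cite{LK}.

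\subsubsection*{Previous studies on obstructions}

Null controllability fails for the heat equation on a half line \cite{MZ}. For $V=y^{2k}$ with control on a half line, it holds when $k\ge2$ and fails when $k=1$ \cite{DM}. If the spectrum is discrete, the necessity of $\sum1/\lambda_n<\infty$ for a scalar control is a well-known consequence of M\"untz's theorem. Miller \cite{Mi} derived lower bounds for the cost from the heat kernel, and the first inequality in \eqref{twosided} follows that idea.

Positive minimal times are known for pointwise controls \cite{Do}, for parabolic systems \cite{ABGT} and for the Grushin equation \cite{BCG}. We know of no earlier example for a scalar equation \eqref{SL} controlled from a boundary or from an interval.

\subsection{Outline of the paper}

Section \ref{sec:eig} estimates the boundary values of the eigenfunctions. Section \ref{sec:con} constructs the controls. Section \ref{sec:min} gives the lower bounds and completes the proofs of the main theorems. Section \ref{sec:ex} contains examples. One estimate on admissible sets is proved in Appendix \ref{app}.

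\section{Eigenfunctions and their boundary values}\label{sec:eig}

We first fix notation. For $z\in\bC$, a {\it $z$-solution} is a locally absolutely continuous function $v$ on $(0,\infty)$ whose right derivative satisfies $dv^+=zv\,dm$. Put $W(v,w):=v^+w-vw^+$. If $v$ is a $z$-solution and $w$ is a $z'$-solution, then
\begin{align}
dW(v,w)=(z-z')vw\,dm. \label{green}
\end{align}
Let $S(z;x,\cdot)$ be the $z$-solution with value $0$ and slope $1$ at $x$. Comparing Cauchy data at $x$ gives, for any two $z$-solutions,
\begin{align}
v(y)w(x)-v(x)w(y)=W(v,w)S(z;x,y). \label{wedge}
\end{align}
In particular $S$ is antisymmetric in $(x,y)$.

We use the following standard facts \cite{IM,KW}. The process $X$ is a Brownian motion with generator $d^2/dx^2$, killed at $0$ and time-changed by the integral of its local times against $m$. The time $H_r$ is the value of that integral when the Brownian motion first reaches $r$. The Dirichlet form of $P_t$ is the trace on $L^2(m)$ of the form $\int(f')^2dx$ with core $C_c^\infty(0,\infty)$. There is a symmetric transition density $p(t,x,y)$ with respect to $m$, and
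\begin{align}
\int_0^\infty p(t,x,y)\,dt=x\wedge y\qquad(x,y\in\supp m). \label{pot}
\end{align}
For $z>0$ and $r>0$, the function $g_r(z;x):=\bE_x[\mathrm{e}^{-zH_r}]$ satisfies
\begin{align}
1-g_r(z;x)=z\int_{(r,\infty)}(x\wedge y-r)\,g_r(z;y)\,dm(y)\qquad(x\ge r). \label{kac}
\end{align}
This also holds for $r=0$ if $\int_{0+}x\,dm<\infty$.

The map $Uf(x):=xf(1/x)$ is unitary from $L^2(m)$ to $L^2(\check m)$. It preserves $\int(f')^2dx$ on the core, so it intertwines the two semigroups. It carries $K_{(0,r]}$ for $m$ to $K_{[1/r,\infty)}$ for $\check m$, which gives \eqref{tau0}. Also $\int x\,d\check m=\int x\,dm$.

{\it In the rest of this section and in Section \ref{sec:con} we assume \eqref{trace}.} Then $K:=K_{(0,\infty)}$ is the inverse of $-\frac{d}{dm}\frac{d^+}{dx}$. It is positive and of trace class, with trace $\sum1/\lambda_n=\int x\,dm$. Put
\begin{align}
D(z):=\det(1+zK)=\prod_n\Big(1+\frac z{\lambda_n}\Big),\qquad\Phi(\mu):=\log D(\mu)\quad(\mu\ge0).
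\end{align}
The function $\Phi$ is concave, $\Phi(0)=0$, and $\Phi'(\mu)=\sum1/(\lambda_n+\mu)\to0$ as $\mu\to\infty$. In particular $\Phi(\mu)=o(\mu)$.

Let $\psi$ and $\chi$ be the $z$-solutions defined by
\begin{align}
\psi(z;x)&=x+z\int_{(0,x]}(x-y)\psi(z;y)\,dm(y), \label{psi}\\
\chi(z;x)&=1+z\int_{(x,\infty)}(y-x)\chi(z;y)\,dm(y). \label{chi}
\end{align}
By \eqref{trace}, these Volterra equations have unique solutions with $\psi/x$ and $\chi$ bounded. The next proposition is classical in the theory of strings.

\begin{Prop}\label{det}
We have $\psi^+(z;r)=\det(1+zK_{(0,r]})$ and $\chi(z;0)=D(z)$. Each of
\[
\chi(z;x),\qquad \psi(z;x)/x,\qquad S(z;x,y)/(y-x)
\]
is entire in $z$. Its modulus is at most $D(|z|)$ on $\bC$, and at most $|D(z)|$ when $\Re z\ge0$.
\end{Prop}

\begin{proof}
For $0\le x<y$, iteration gives
\begin{align}
S(z;x,y)=\sum_{k\ge0}z^k\int_{x<x_1<\dots<x_k<y}(x_1-x)(x_2-x_1)\cdots(y-x_k)\,dm^{\otimes k}, \label{series}
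\end{align}
where $S(z;0,y)=\psi(z;y)$. The series for $\chi(z;x)$ is obtained by dropping the last factor and the restriction $x_k<y$. The series for $\psi^+(z;r)$ is that for $\chi(z;0)$ with the restriction $x_k\le r$.

The product $(x_1-x)\cdots(x_k-x_{k-1})$ is the determinant of the covariance matrix, at times $x_1,\dots,x_k$, of a standard Brownian motion started at time $x$. Multiplying it by $(y-x_k)/(y-x)$ gives the corresponding determinant for the Brownian bridge on $(x,y)$. Hence all these series are Fredholm expansions $\det(1+zK')$ of covariance operators $K'$. This proves the two identities.

For the three displayed functions, $K'$ is a conditional covariance of Brownian motion, so $0\le K'\le K$. The $n$-th eigenvalue of $K'$ is therefore at most $1/\lambda_n$. The bounds follow, since $|1+zs|$ is non-decreasing in $s\ge0$ when $\Re z\ge0$.
\end{proof}

On an interval of length $\ell$ and mass $M$, a product of $k$ consecutive gaps is at most $(\ell/k)^k\le\ell^k/k!$. The set of strictly ordered $k$-tuples has measure at most $M^k/k!$. A series whose $k$-th term is $z^k$ times the integral of such a product is therefore bounded by
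\begin{align}
\sum_{k\ge0}\frac{(|z|\ell M)^k}{(k!)^2}\le\exp\big(2\sqrt{|z|\ell M}\big). \label{half}
\end{align}

Equation \eqref{kac} with $r=0$ shows that $g_0$ solves \eqref{chi} with $g_0(z;\infty)$ in place of $1$, and that $g_0(z;0)=1$. Hence
\begin{align}
\bE_x[\mathrm{e}^{-zH_0}]=\chi(z;x)/D(z)\qquad(z>0). \label{hit}
\end{align}
Letting $x\to\infty$, we see that $F$ is the distribution function of a sum of independent exponential variables with rates $\lambda_n$. Their means are summable, so $F$ is continuous and positive on $(0,\infty)$.

We extend each eigenfunction to the whole of $(0,\infty)$ by the formula $e_n=\lambda_nKe_n$. Put $\theta(r):=\int_{(0,r]}x\,dm$, the trace of $K_{(0,r]}$.

\begin{Prop}\label{eig}
There are non-zero constants $b_n$ and $\kappa_n$ such that
\begin{align}
e_n=b_n\psi(-\lambda_n;\cdot)=\kappa_n\chi(-\lambda_n;\cdot).
\end{align}
In particular the eigenvalues are simple. Moreover,
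\begin{align}
e_n^+(x)=\lambda_n\int_{(x,\infty)}e_n\,dm,\qquad\int_0^\infty(e_n^+)^2dx=\lambda_n,\qquad\kappa_n=\lambda_n\int xe_n\,dm. \label{eigid}
\end{align}
\end{Prop}

\begin{proof}
The first identity in \eqref{eigid} is the derivative of $e_n=\lambda_nKe_n$. By Fubini's theorem it gives $\int(e_n^+)^2dx=\lambda_n^2\langle Ke_n,e_n\rangle=\lambda_n$.

Write $s(x)=x$ and choose $r$ with $\lambda_n\theta(r)<1$. On $I=(0,r]$ we have $e_n=e_n^+(r)s+\lambda_nK_Ie_n$, and so $e_n=e_n^+(r)\sum_k\lambda_n^kK_I^ks$. Since $0\le K_Is\le\theta(r)s$, we obtain $|e_n|\le Cs$ $m$-a.e.\ on $I$. Thus $e_n\in L^1(m)$, and $e_n/x$ is bounded. The equation $e_n=\lambda_nKe_n$ can now be rewritten as \eqref{psi} with $z=-\lambda_n$ and leading term $b_nx$, where $b_n=\lambda_n\int e_n\,dm$. Hence $e_n=b_n\psi(-\lambda_n;\cdot)$.

The same argument for $\check m$ shows that $Ue_n/x$ is bounded, that is, $e_n$ is bounded. So $e_n=\lambda_nKe_n$ can also be rewritten as \eqref{chi}, with leading term $\kappa_n=\lambda_n\int xe_n\,dm$.
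\end{proof}

We now bring in the iterated integrals \eqref{Gk}.

\begin{Prop}\label{iter}
For $r>0$, $d\ge0$ and $\lambda\in\bC$,
\begin{align}
1=\psi^+(-\lambda;r)\sum_{k=0}^d\lambda^kG_r^k(r)+\lambda^{d+1}\int_{(0,r]}\psi(-\lambda;\cdot)\,G_r^d\,dm. \label{finite}
\end{align}
In particular \eqref{key} holds. If $\lambda\ge0$ and $\lambda\|K_{(0,r]}\|<1$, then
\begin{align}
\frac1{\psi^+(-\lambda;r)}=\sum_{k=0}^\infty\lambda^kG_r^k(r)\le\exp\Big(\frac{\lambda\theta(r)}{1-\lambda\|K_{(0,r]}\|}\Big). \label{infinite}
\end{align}
\end{Prop}

\begin{proof}
Put $v=\psi(-\lambda;\cdot)$ and $I=(0,r]$. For $0\le y\le r$ we have $v^+(y)=v^+(r)+\lambda\int_{(y,r]}v\,dm$. At $y=0$ this is \eqref{finite} for $d=0$. Integrating in $y$ gives
\[
v(x)=v^+(r)x+\lambda\int_I(x\wedge y)v(y)\,dm(y)\qquad(x\in I).
\]
Also $G_r^{k+1}(x)=\int_I(x\wedge y)G_r^k(y)\,dm(y)$, so that $0\le G^k_r\le\theta(r)^k$. Fubini's theorem yields
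\[
\int_IvG_r^k\,dm=v^+(r)G_r^{k+1}(r)+\lambda\int_IvG_r^{k+1}\,dm,
\]
and \eqref{finite} follows by induction. Taking $\lambda=\lambda_n$ and multiplying by $b_n$ gives \eqref{key}.

If $|\lambda|\theta(r)<1$, the last term of \eqref{finite} tends to $0$ as $d\to\infty$. Hence $\sum\lambda^kG^k_r(r)$ is the Taylor series of $1/\psi^+(-\lambda;r)=1/\det(1-\lambda K_I)$. This function is holomorphic for $|\lambda|\,\|K_I\|<1$, which proves the equality in \eqref{infinite}. For the inequality, apply $-\log(1-s)\le s/(1-s)$ to each eigenvalue $s$ of $\lambda K_I$.
\end{proof}

\begin{Prop}\label{bv}
The following holds:
\begin{enumerate}
\item If $d=d(m)<\infty$, then $\sum_nb_n^2\lambda_n^{-2d-2}<\infty$.
\item If $t>\tau_0(m)$, then $\sup_n|b_n|\mathrm{e}^{-t\lambda_n}<\infty$.
\end{enumerate}
The same is true for $\kappa_n$, with $d(\check m)$ and $\tau_\infty(m)$ in place of $d(m)$ and $\tau_0(m)$.
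\end{Prop}

\begin{proof}
(i) The function $G_1^d$ is bounded and integrable on $(0,1]$, hence square integrable. By \eqref{key} and \eqref{eigid},
\[
|b_n|\lambda_n^{-d-1}\le C|\langle e_n,1_{(1,\infty)}\rangle|+|\langle e_n,G_1^d1_{(0,1]}\rangle|.
\]
Bessel's inequality gives the assertion.

(ii) Choose $\tau_0(m)<t_1<t_2<t$ and take the anchor $r_n:=\mathrm{e}^{-2t_2\lambda_n}$. For large $\lambda_n$, \eqref{tau0} gives $\lambda_n\|K_{(0,r_n]}\|\le t_1/t_2<1$. Both $\theta(x)$ and $\|K_{(0,x]}\|$ are non-decreasing in $x$. Hence \eqref{infinite} gives
\[
|e_n^+(x)|=|b_n|\,\psi^+(-\lambda_n;x)\ge|b_n|\exp\Big(-\frac{\lambda_n\theta(r_n)}{1-t_1/t_2}\Big)\qquad(0<x\le r_n).
\]
We integrate the square over $(0,r_n)$ and use \eqref{eigid}. The result is
\[
|b_n|\le\sqrt{\lambda_n}\,\exp\Big(t_2\lambda_n+\frac{\lambda_n\theta(r_n)}{1-t_1/t_2}\Big).
\]
Since $\theta(r_n)\to0$, this proves (ii).

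The last assertion follows by inversion, because $(Ue_n)^+(0)=\kappa_n$.
\end{proof}

\section{Construction of null controls}\label{sec:con}

We write $\hat h(z)=\int\mathrm{e}^{-zt}h(t)\,dt$. We use the Paley--Wiener theorem in the following form. Suppose that an entire function $\Psi$ is square integrable on $i\bR$ and that, for every $\eps>0$,
\begin{align}
|\Psi(z)|\le C_\eps\mathrm{e}^{\eps|z|}\max(\mathrm{e}^{-t_0\Re z},\mathrm{e}^{-T\Re z})\qquad(z\in\bC). \label{PW}
\end{align}
Then $\Psi=\hat h$ for some $h\in L^2$ supported in $[t_0,T]$. Since $\Phi(\mu)=o(\mu)$, the bound \eqref{PW} is preserved under multiplication by $D$ or by the functions of Proposition \ref{det}.

Let $Q(w):=(1-\mathrm{e}^{-w})/w$, the Laplace transform of the uniform law on $[0,1]$. For $\mu\ge0$ define
\begin{align}
R_\mu(w):=\prod_nQ\Big(\frac{4w}{\lambda_n+\mu}\Big).
\end{align}
This is the Laplace transform of a probability measure on $[0,4\Phi'(\mu)]$.

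\begin{Prop}\label{mult}
For $\Re z\ge0$ and $\lambda,\mu\ge0$, we have $|D(z)R_\mu(z+\lambda)|\le D(\mu)$.
\end{Prop}

\begin{proof}
The function $(1+w/4)Q(w)$ is bounded and holomorphic on $\Re w\ge0$. At $w=2is$ its squared modulus is $(s^{-2}+1/4)\sin^2s$. This is clearly at most $1$ if $s^2\ge4/3$. It is also at most $1$ if $s^2\le4/3$, because then
\[
\sin^2s\le s^2-\frac{s^4}3+\frac{2s^6}{45}\le s^2\Big(1-\frac{s^2}4\Big).
\]
By the maximum principle, $|Q(w)|\le|1+w/4|^{-1}$ on $\Re w\ge0$. Therefore
\[
\Big|1+\frac z{\lambda_n}\Big|\,\Big|Q\Big(\frac{4(z+\lambda)}{\lambda_n+\mu}\Big)\Big|\le\frac{|\lambda_n+z|}{\lambda_n}\cdot\frac{\lambda_n+\mu}{|\lambda_n+\mu+\lambda+z|}\le1+\frac\mu{\lambda_n}.
\]
Taking the product over $n$ finishes the proof.
\end{proof}

\begin{Prop}\label{bcontrol}
Let $0<\delta<T$ and $\mu\ge0$ satisfy $\Phi'(\mu)\le\delta/8$ and $\Theta(T-\delta)<\infty$. Then every $u_0\in L^2(m)$ is steered to $0$ at time $T$ in \eqref{heat} by a continuous control with
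\begin{align}
\sup|h|\le2\mathrm{e}\,D(\mu)\,\Theta(T-\delta)\,\|u_0\|. \label{costD}
\end{align}
\end{Prop}

\begin{proof}
Put $t_0:=T-\delta$ and $N(w):=\mathrm{e}^{-t_0w}Q(\delta w/2)R_\mu(w)$. This is the Laplace transform of a probability measure on $[t_0,T]$. Define
\[
\hat h_n(z):=-\kappa_n\frac{D(z)N(z+\lambda_n)}{z+\lambda_n}.
\]
This function is entire, is real on $\bR$, and satisfies \eqref{PW}. By Proposition \ref{mult} and the bound $|Q(w)|\le2/|w|$,
\[
|\hat h_n(z)|\le|\kappa_n|\,\mathrm{e}^{-t_0(\lambda_n+\Re z)}\frac{4D(\mu)}{\delta|z+\lambda_n|^2}\qquad(\Re z\ge0).
\]
Hence it is the transform of a real continuous function $h_n$ supported in $[t_0,T]$. Inverting along the line $\Re z=1/\delta$ gives
\begin{align}
\sup|h_n|\le2\mathrm{e}\,D(\mu)\,|\kappa_n|\,\mathrm{e}^{-t_0\lambda_n}. \label{hn}
\end{align}

The solution with initial value $e_n$ and control $h_n$ is
\[
u_n(t,x)=\mathrm{e}^{-\lambda_nt}e_n(x)+\bE_x[h_n(t-H_0)].
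\]
It is bounded and continuous in $t\ge0$. By \eqref{hit} and Proposition \ref{eig}, its Laplace transform is
\[
\frac{e_n(x)}{z+\lambda_n}+\hat h_n(z)\frac{\chi(z;x)}{D(z)}=\kappa_n\frac{\chi(-\lambda_n;x)-N(z+\lambda_n)\chi(z;x)}{z+\lambda_n}.
\]
The right-hand side is entire because $N(0)=1$. It satisfies \eqref{PW} for the interval $[0,T]$. By Propositions \ref{det} and \ref{mult}, it is $O(1/|z|)$ on $i\bR$. Hence $u_n(t,x)=0$ for all $t\ge T$.

For $u_0=\sum c_ne_n$, put $h:=\sum c_nh_n$. By \eqref{hn} and Schwarz's inequality, this series converges uniformly and \eqref{costD} holds. Passing to the limit in \eqref{sol} gives $u(T,\cdot)=0$.
\end{proof}

The proof uses no lower bound on the gaps $\lambda_{n+1}-\lambda_n$. We also avoid such a bound for interior controls, by using both Cauchy data of a solution on $\omega$. The quantity needed for this is the Gram determinant
\begin{align}
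\Gamma(z):=\frac12\int_\omega\int_\omega S(z;x,y)^2\,dm(x)\,dm(y).
\end{align}
By \eqref{wedge} and the antisymmetry of $S$, any two $z$-solutions satisfy
\begin{align}
\int_\omega\int_\omega v(y)S(z;x,y)w(x)\,dm(x)\,dm(y)=\Gamma(z)W(v,w). \label{gram}
\end{align}
The following estimate is proved in Appendix \ref{app}.

\begin{Prop}\label{gramlow}
If $\omega$ is admissible, there is $C$ such that $\Gamma(-\lambda)\ge\mathrm{e}^{-C(1+\sqrt\lambda)}$ for all $\lambda>0$.
\end{Prop}

\begin{Prop}\label{icontrol}
Let $\omega$ be admissible and $T>\tau_0(m)\vee\tau_\infty(m)$. Then \eqref{int} is null controllable at time $T$ by bounded controls.
\end{Prop}

\begin{proof}
Define
\[
w_n(z;x):=\frac{\kappa_n\chi(z;x)-b_n\psi(z;x)}{z+\lambda_n}.
\]
By Proposition \ref{eig}, the numerator vanishes identically at $z=-\lambda_n$. So $w_n$ and $w_n^+$ are entire in $z$, and $w_n(z;\cdot)$ is a $z$-solution for every $z$. We claim that
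\begin{align}
W(e_j,w_n(-\lambda_j;\cdot))=\delta_{jn}. \label{biorth}
\end{align}
For $j\ne n$ this holds because $w_n(-\lambda_j;\cdot)$ is a multiple of $e_j$. For $j=n$, note that $W(e_n,\chi(z;\cdot))$ vanishes at $\infty$ and $W(e_n,\psi(z;\cdot))$ vanishes at $0$. Thus \eqref{green} gives
\[
W(e_n,w_n(z;\cdot))(x)=\kappa_n\int_{(x,\infty)}e_n\chi(z;\cdot)\,dm+b_n\int_{(0,x]}e_n\psi(z;\cdot)\,dm.
\]
As $z\to-\lambda_n$, the right-hand side tends to $\int e_n^2\,dm=1$. This proves \eqref{biorth}.

Choose $t_0$ with $\tau_0(m)\vee\tau_\infty(m)<t_0<T$, and put $\delta:=T-t_0$. Take $\mu$ with $\Phi'(\mu)\le\delta/16$. Then $N(w):=\mathrm{e}^{-t_0w}Q(\delta w/2)R_\mu(w)^2$ is the transform of a probability measure on $[t_0,T]$. For $y\in\omega$ define
\[
\hat f_n(z,y):=-\frac{N(z+\lambda_n)}{\Gamma(-\lambda_n)}\int_\omega S(z;x,y)\,w_n(z;x)\,dm(x).
\]
This is entire in $z$ and satisfies \eqref{PW}. By Propositions \ref{det} and \ref{mult}, on $i\bR$ we have
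\[
|\hat f_n(z,y)|\le\frac{C\eta_n}{|z+\lambda_1|^2},\qquad\eta_n:=\frac{(|b_n|+|\kappa_n|)\,\mathrm{e}^{-t_0\lambda_n}}{\Gamma(-\lambda_n)},
\]
with $C$ independent of $n$ and $y$. Hence $\hat f_n$ is the transform of a real function $f_n$ on $[t_0,T]\times\omega$ with $\sup|f_n|\le C'\eta_n$.

Propositions \ref{bv} and \ref{gramlow} give $\eta_n=O(\mathrm{e}^{-\eps\lambda_n})$ for some $\eps>0$, so $\sum\eta_n<\infty$. Thus for $u_0=\sum c_ne_n$, the series $f:=\sum c_nf_n$ converges uniformly. By \eqref{gram} and \eqref{biorth}, we have $\int_\omega\hat f_n(-\lambda_j,\cdot)e_j\,dm=-\delta_{jn}$. Consequently, for every $j$,
\[
\langle u(T),e_j\rangle=\mathrm{e}^{-\lambda_jT}\Big(c_j+\int_\omega\hat f(-\lambda_j,\cdot)\,e_j\,dm\Big)=0. \qedhere
\]
\end{proof}

\section{The minimal time}\label{sec:min}

In this section $m$ is an arbitrary string unless stated otherwise. A control can influence a distant point only through the paths that reach the control region in time. The next proposition turns this observation into a lower bound.

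\begin{Prop}\label{obst}
Let $T,r>0$.
\begin{enumerate}
\item Suppose that for each $u_0\in L^2(m)$ there is a constant $C(u_0)$ with
\begin{align}
|P_Tu_0(x)|\le C(u_0)\,\bP_x[H_r\le T]\qquad\text{for $m$-a.e. }x>r. \label{dom}
\end{align}
Then $\int^\infty x\,dm<\infty$, and $P_T$ is bounded from $L^2(m)$ to $L^\infty((r,\infty),m)$.
\item If \eqref{trace} holds and $P_T$ is bounded from $L^2(m)$ to $L^\infty((r,\infty),m)$, then $T\ge\tau_\infty(m)$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Put $g:=g_r(1;\cdot)$. Then $g$ is non-increasing, $g\le1$ and $\bP_x[H_r\le T]\le\mathrm{e}^Tg(x)$. Letting $x\to\infty$ in \eqref{kac} gives
\begin{align}
\int_{(r,\infty)}(y-r)g(y)\,dm(y)\le1. \label{gint}
\end{align}
In particular $g\in L^2((r,\infty),m)$.

The sets $\{u_0\mid|P_Tu_0|\le kg\text{ a.e.\ on }(r,\infty)\}$, $k\ge1$, are closed, convex and symmetric, and they cover $L^2(m)$. By Baire's theorem, one of them is a neighbourhood of $0$. Thus
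\begin{align}
|P_Tu_0|\le C\|u_0\|\,g\qquad\text{a.e.\ on }(r,\infty). \label{dom2}
\end{align}
This proves the boundedness of $P_T$. It also shows that the operator norm $\|P_T1_{(x,\infty)}\|=\|1_{(x,\infty)}P_T\|$ tends to $0$ as $x\to\infty$.

Suppose that $m(r,\infty)=\infty$, and fix $x>r$. Let $f$ be the trapezoidal function which equals $1$ on $[x+1,y]$ and vanishes outside $(x,y+1)$. Its Dirichlet form is at most $2$, while $\|f\|\to\infty$ as $y\to\infty$. By the spectral theorem and Jensen's inequality, $\|P_Tf\|\ge\exp(-2T/\|f\|^2)\|f\|$. So $\|P_T1_{(x,\infty)}\|=1$ for every $x$, which is a contradiction.

Hence $u_0:=1_{(r,\infty)}$ belongs to $L^2(m)$. For $x>r$ it satisfies
\[
P_Tu_0(x)\ge\bP_x[H_r>T]\ge1-\mathrm{e}^Tg(x).
\]
If $\int^\infty x\,dm=\infty$, then $\supp m$ is unbounded and $g(\infty)=0$ by \eqref{gint}. This contradicts \eqref{dom2}.

(ii) For $\Lambda>0$ and $\lambda\ge\lambda_1$ we have $\lambda^{-1}\le\Lambda^{-1}+\lambda_1^{-1}\mathrm{e}^{2T(\Lambda-\lambda)}$. That is, $K\le\Lambda^{-1}+\lambda_1^{-1}\mathrm{e}^{2T\Lambda}P_{2T}$. For $x>r$, the hypotheses give $\|1_{[x,\infty)}P_T\|^2\le Cm[x,\infty)\le C'/x$. Hence
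\[
\|K_{[x,\infty)}\|\le\frac1\Lambda+\frac{C'\mathrm{e}^{2T\Lambda}}{\lambda_1x}.
\]
Let $T'>T$ and take $\Lambda=(\log x)/(2T')$. Multiplying by $\frac12\log x$ and letting $x\to\infty$ gives $\tau_\infty(m)\le T'$.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{main}]
Let $T>\tau_\infty(m)$. Then \eqref{trace} holds. Choose $\delta>0$ with $T-\delta>\tau_\infty(m)$. Proposition \ref{bv} gives $\Theta(T-\delta)<\infty$, so Proposition \ref{bcontrol} applies with $\mu$ large.

Conversely, suppose that \eqref{heat} is null controllable at time $T$. By \eqref{sol}, for a.e.\ $x>1$,
\[
|P_Tu_0(x)|\le\sup|h|\;\bP_x[H_0\le T]\le\sup|h|\;\bP_x[H_1\le T].
\]
Part (i) of Proposition \ref{obst} gives \eqref{trace}, and part (ii) then gives $T\ge\tau_\infty(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interior}]
If $T>\tau$, then \eqref{trace} holds and Proposition \ref{icontrol} applies.

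Conversely, suppose that \eqref{int} is null controllable at time $T$. We show that \eqref{dom} holds for some $r$. If $\supp m$ is bounded, it is vacuous for large $r$. Otherwise choose $r\in\supp m$ with $r>\sup\omega$. Let $f$ be a null control for $u_0$, and put
\[
v(t,x):=\bE_x\Big[\int_0^t(1_\omega f)(t-s,X_s)\,ds\Big],
\]
so that $P_Tu_0=-v(T,\cdot)$. By Schwarz's inequality and \eqref{pot},
\[
|v(t,r)|^2\le\|f\|^2\int_0^\infty p(2s,r,r)\,ds=\frac r2\|f\|^2\qquad(t\le T).
\]
For $x>r$, the strong Markov property gives $v(T,x)=\bE_x[v(T-H_r,r);\,H_r\le T]$. This proves \eqref{dom}.

The same argument applies to $\check m$. Part (i) of Proposition \ref{obst}, used at both ends, gives \eqref{trace}. Part (ii), used at both ends, gives $T\ge\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cost}]
For the lower bound we may assume $\mathcal C(T)<\infty$. By \eqref{sol}, we have $|P_Tu_0(x)|\le\mathcal C(T)\|u_0\|\,\bP_x[H_0\le T]$ a.e. Applying this to the rational linear combinations of the $e_n$ gives, for $m$-a.e.\ $x$,
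\[
\sum_n\mathrm{e}^{-2\lambda_nT}e_n(x)^2\le\mathcal C(T)^2\,\bP_x[H_0\le T]^2.
\]
Let $x$ tend to $\sup\supp m$ through such points, taking $x$ equal to it if it is an atom. Then $\chi(z;x)\to1$ for every $z$. So $e_n(x)\to\kappa_n$, and $\bP_x[H_0\le T]\to F(T)$ by \eqref{hit}. Fatou's lemma gives the lower bound.

For the upper bound we use \eqref{costD} and $2\mathrm{e}<6$. If $\Phi'(0)\le\delta/8$, take $\mu=0$. Otherwise choose $\mu$ with $\Phi'(\mu)=\delta/8$. By concavity, $\mu\delta/16=\mu\Phi'(\mu)/2\le\Phi(\mu)/2$. Chebyshev's inequality then gives
\[
F(\delta/16)\le\mathrm{e}^{\mu\delta/16-\Phi(\mu)}\le D(\mu)^{-1/2}.
\]
In both cases $D(\mu)\le F(\delta/16)^{-2}$, as required.

Finally let $d=d(\check m)<\infty$. Proposition \ref{bv} (i) gives $\Theta(t)\le C\sup_{\lambda>0}\lambda^{d+1}\mathrm{e}^{-\lambda t}=C't^{-d-1}$. So \eqref{heat} is null controllable at every time, and $\tau_\infty(m)=0$ by Theorem \ref{main}.
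\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
In terms of the original string, $D(z)$ equals $\chi(z;0)$ in the Neumann case and $S(z;0,\ell)/\ell$ in the Dirichlet case. By \eqref{series} and \eqref{half}, $\Phi(\mu)\le2\sqrt{\mu\ell M}$ in both cases. Take $\delta=T/2$ and $\sqrt\mu=32\sqrt{\ell M}/T$. Then
\[
\Phi'(\mu)\le\frac{\Phi(\mu)}\mu\le\frac\delta8,\qquad\Phi(\mu)\le\frac{64\,\ell M}T.
\]
The integral $\int x^2dm$ is unchanged by \eqref{moeb}. So \eqref{eigid} and Parseval's identity give $\sum\kappa_n^2/\lambda_n^2\le\ell^2M$. Hence $\Theta(T/2)\le2\ell\sqrt M/(\mathrm{e}T)$, and \eqref{costD} gives the assertion.
\end{proof}

\begin{Rem}\label{L1}
The negative part of Theorem \ref{main} also holds for controls in $L^1(0,T)$. Take $r$ with $m(0,r)>0$. Under $\bP_r$, the part of the path after the last visit to $r$ contributes to $H_0$ an independent summand with Laplace transform $r/\psi(z;r)$. By the proof of Proposition \ref{det}, this summand is a non-empty sum of independent exponential variables. So $H_0$ has a bounded density under $\bP_r$, and the second term of \eqref{sol} is bounded in $t$ at $x=r$. The strong Markov property again gives \eqref{dom}.
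\end{Rem}

\begin{Rem}\label{IU}
Under \eqref{trace}, the time $\tau$ of Theorem \ref{interior} is also the infimum of those $t$ for which $|P_tu_0|\le C_t\|u_0\|e_1$ for all $u_0$. Indeed, $e_1$ is comparable to $x\wedge1$, and $|e_n(x)|\le D(\lambda_n)\min(|b_n|x,|\kappa_n|)$. So Proposition \ref{bv} gives this bound for $t>\tau$. Proposition \ref{obst} (ii), applied to $m$ and $\check m$, gives the converse. Thus, under \eqref{trace}, null controllability at every time is equivalent to intrinsic ultracontractivity in the sense of Davies and Simon \cite{DS}.
\end{Rem}

\section{Examples}\label{sec:ex}

\subsubsection*{Degenerate equations}

Consider $\partial_tu=\partial_y(a\partial_yu)$ in $L^2(0,1)$, where $a>0$ and $1/a$ is integrable away from $0$. We impose zero flux at $y=0$ and a Dirichlet control at $y=1$. Put $x=\int_y^1dz/a(z)$, and let $m$ be the image of Lebesgue measure. Then $m[x,\infty)=y$ and $\int x\,dm=\int_0^1(y/a)\,dy$.

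If this integral is finite, then $xy\to0$ as $y\to0$, so $xy\log x=xy\log(1/y)+o(1)$. By Remark \ref{explicit}, the equation is null controllable at some time if and only if
\begin{align}
\int_0^1\frac{y}{a(y)}\,dy<\infty\qquad\text{and}\qquad B=\limsup_{y\to0}\,y\log\frac1y\int_y^1\frac{dz}{a(z)}<\infty. \label{crit}
\end{align}
In that case the minimal time lies in $[B/2,2B]$.

For example, $a(y)=y^2\log^\beta(\mathrm{e}/y)$ gives null controllability at every time if $\beta>1$, and at no time if $\beta\le1$. Here $y/a$ belongs to no $L^p$ with $p>1$.

To obtain a positive minimal time, put $y_j:=\exp(-2^j)$ and
\begin{align}
\frac1{a(y)}:=1+\sum_{j\ge1}\frac{\eps_j}{y_j^2}\,1_{(y_j,2y_j)}(y),\qquad\eps_j>0,\quad\sum_j\eps_j<\infty.
\end{align}
Then $\int_0^1(y/a)\,dy=\frac12+\frac32\sum\eps_j<\infty$. For $y=sy_j$ with $1\le s\le2$, the expression under the limit superior in \eqref{crit} equals $s(2-s)2^j\eps_j+o(1)$. On $[2y_{j+1},y_j]$ it is at most its value at $y_j$ plus $o(1)$. Hence $B=\limsup_j2^j\eps_j$.

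For $\eps_j=2^{-j}$ the minimal time lies in $[1/2,2]$. Multiplying $a$ by a constant then produces any value in $(0,\infty)$. For $\eps_j=j2^{-j}$ the equation is null controllable at no time, although $y/a\in L^1$ and $\sum1/\lambda_n<\infty$.

The control may itself act at a degenerate point. For the Wright--Fisher equation $\partial_tu=x(1-x)\partial_x^2u$ on $(0,1)$, both boundaries are exit. After \eqref{moeb} we find $\int\tilde x\,d\tilde m=1$ and $B=0$. So a Dirichlet control at $x=0$ suffices at every time.

\subsubsection*{Equations with a potential}

Consider the Friedrichs realization of \eqref{SL} on an open interval $(y_-,y_+)$. Let $w$ be the positive decreasing solution of $(aw')'=(V+\varrho)w$ which is principal at $y_+$. Then $\int dy/(aw^2)$ diverges at $y_+$ and converges at $y_-$. The substitution
\[
x=\int_{y_-}^y\frac{dz}{a(z)w(z)^2},\qquad dm=w^2\varrho\,dy,\qquad u=\mathrm{e}^twv
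\]
turns \eqref{SL} into $\partial_tv=\frac{d}{dm}\frac{d^+}{dx}v$ on $(0,\infty)$, with $m$ absolutely continuous. Thus Theorem \ref{interior} gives the minimal time for \eqref{SL} from every relatively compact set of positive Lebesgue measure.

For instance, let $a=\varrho=1$ and $V(y)=y^2\log^\beta(2+|y|)$ on $\bR$, with $\beta\ge0$. Weyl's law gives $\lambda_n\asymp n\log^{\beta/2}n$, so \eqref{trace} holds exactly when $\beta>2$. In that range the semigroup is intrinsically ultracontractive \cite{DS}. By Remark \ref{IU}, the minimal time is $0$ for $\beta>2$. It is infinite for $\beta\le2$.

\subsubsection*{Finite strings}

Theorem \ref{uniform} applies to $\varrho\,\partial_tu=\partial_y(a\partial_yu)$ with $\ell=\|1/a\|_{L^1}$ and $M=\|\varrho\|_{L^1}$. This is the case $p=1$ of Theorem \ref{thmMRR}, for square integrable initial values and a Dirichlet control.

Next take any mesh $0=x_0<x_1<\dots<x_{N+1}=1$ and put $m_i:=(x_{i+1}-x_{i-1})/2$. The scheme
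\[
m_i\dot v_i=\frac{v_{i+1}-v_i}{x_{i+1}-x_i}-\frac{v_i-v_{i-1}}{x_i-x_{i-1}}\quad(1\le i\le N),\qquad v_0=h,\quad v_{N+1}=0,
\]
is the heat equation of the string $\sum m_i\delta_{x_i}$, for which $\ell=1$ and $M\le1$. Hence it can be steered exactly to $0$ at time $T$ with
\[
\sup|h|\le\frac4T\,\mathrm{e}^{64/T}\Big(\sum_im_iv_i(0)^2\Big)^{1/2},
\]
whatever the mesh.

Finally, let $m$ be the Cantor measure on $(0,1)$. Then $\lambda_n\asymp n^{1/\gamma}$ with $\gamma=\log2/\log6$ \cite{MR}, so $\Phi(\mu)\asymp\mu^\gamma$ as $\mu\to\infty$. Combining \eqref{costD} with the lower bound in \eqref{twosided} and the inequality $F(T)\le\mathrm{e}^{\mu T-\Phi(\mu)}$, we obtain
\[
\log\mathcal C(T)\asymp T^{-\gamma/(1-\gamma)}=T^{-\log2/\log3}\qquad(T\to0).
\]

\appendix
\section{Appendix: Proof of Proposition \ref{gramlow}}\label{app}

\begin{proof}[Proof of Proposition \ref{gramlow}]
Write $v_x:=S(-\lambda;x,\cdot)$.

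Suppose first that $\omega$ contains an interval $J$ as in (i) of Definition \ref{adm}. For $x,y\in J$, the integral equation for $v_x$ gives
\[
|y-x|\le|v_x(y)|+\lambda|J|\int_J|v_x|\,dm.
\]
Take the $L^2(J,m)$ norm in $y$, square, and integrate in $x$. This gives
\[
0<\int_J\int_J(y-x)^2\,dm(x)\,dm(y)\le2\big(1+\lambda|J|m(J)\big)^2\,\Gamma(-\lambda),
\]
which is stronger than the assertion.

Suppose next that $\omega$ contains a set $E$ as in (ii). Let $I\supset\omega$ be a compact subinterval of $(0,\infty)$, and fix $x\in E$. The constants below do not depend on $x$ or $\lambda$.

Let $w$ be the $(-\lambda)$-solution with $w(x)=1$ and $w^+(x)=0$. By \eqref{half} and the bound $|w^+|\le\lambda m(I)\sup_I|w|$, both $|w|$ and $|w^+|$ are at most $L:=\mathrm{e}^{C_1(1+\sqrt\lambda)}$ on $I$. Since $W(v_x,w)=1$, it follows that
\begin{align}
|v_x|+|v_x^+|\ge1/L\qquad\text{on }I. \label{cauchy}
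\end{align}

Let $y_1<y_2$ be zeros of $v_x$. The Green kernel of $(y_1,y_2)$ is at most $(y_2-y_1)/4$, so $\lambda(y_2-y_1)m(y_1,y_2)\ge4$. Summing square roots and using Schwarz's inequality, we see that $v_x$ has $O(1+\sqrt\lambda)$ zeros in $I$. On each interval free of zeros, $|v_x|$ is concave. Hence $I$ splits into at most $C_2(1+\sqrt\lambda)$ intervals on which $v_x$ is monotone and does not change sign.

Let $0<\eta\le1/2$. On each of these intervals the set $\{|v_x|<\eta/L\}$ is an interval. By \eqref{cauchy}, $|v_x^+|\ge1/(2L)$ there, so its length is at most $2\eta$. Therefore
\[
m(E\cap\{|v_x|<\eta/L\})\le C_3(1+\sqrt\lambda)\eta^\beta.
\]
For $\eta=c(1+\sqrt\lambda)^{-1/\beta}$ with $c$ small, the right-hand side is at most $m(E)/2$. Then $\int_Ev_x^2\,dm\ge\eta^2m(E)/(2L^2)$. Integrating over $x\in E$ gives $\Gamma(-\lambda)\ge\eta^2m(E)^2/(4L^2)$, which proves the proposition.
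\end{proof}

\end{document}
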